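\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\pa}{\partial}
\newcommand{\tL}{\widetilde L}
\newcommand{\gv}{\mathfrak{gv}}

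\title{Jet bundles, eta invariants and the Godbillon--Vey index theorem\\ without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Atiyah--Patodi--Singer formula for the Godbillon--Vey class of a codimension one foliation with boundary, without assuming that the boundary operator $D^\pa$ is invertible. Using the trace carried by Connes' bundle of transverse 2-jets, we attach to each scale $\kappa\in(0,1]$ a von Neumann index and an eta invariant. These satisfy the index formula for every longitudinal Dirac operator. Both converge as $\kappa\to0$ if the spectral density function of $D^\pa$ is $O(\lambda^a)$ with $a>1$, and the eta invariant also converges on closed foliations that do not bound. When $D^\pa$ has a spectral gap, our index is the pairing of the $C^*$-index class with the Godbillon--Vey cocycle, and we recover the theorem of Moriyoshi and Piazza. The range $a>1$ is optimal: we construct a Dirac operator with spectral density $O(\lambda)$ for which the limits do not exist.
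\end{abstract}

\tableofcontents

\section{Introduction}

The index theorem of Atiyah, Patodi and Singer \cite{APS} has been carried over from compact manifolds to families, to Galois coverings and to foliations. With non-compact leaves a new difficulty appears: zero may be a non-isolated point of the spectrum of the boundary operator $D^\pa$. There are three established ways of handling the spectrum near zero.
\begin{itemize}
\item In the presence of a trace, no assumption is needed. This is the case of coverings and measured foliations, treated by Cheeger and Gromov \cite{CG}, Ramachandran \cite{Ra} and Antonini \cite{An}.
\item For higher indices one assumes that $D^\pa$ is invertible, or makes it so by choosing a perturbation as in \cite{MeP}. For foliations, under a polynomial growth assumption, see \cite{LP,EZ}.
\item One can require the spectrum to be thin near zero, as measured by a Novikov--Shubin exponent. This is done in \cite{BH,BHW} for index bundles of closed foliations and in \cite{Az} for eta forms of families of coverings; see also \cite{AGS}.
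\end{itemize}

A foliation of type III has no trace, and its basic higher index is the Godbillon--Vey index of Connes \cite{Co86} and Moriyoshi--Natsume \cite{MN}. The formula for this index in the presence of a boundary is due to Moriyoshi and Piazza \cite{MP}, and their paper is the closest to ours. They consider a foliated circle bundle $X_0=\widetilde M\times_\Gamma S^1$ and assume that
\begin{equation}\label{gap}
\text{the spectrum of $D^\pa$ on every leaf misses a fixed neighbourhood of }0 .
\end{equation}
They prove that the pairing of the index class $\Ind(D)$ with the cyclic cocycle $\tau_{GV}$ is $\int_{X_0}\AS\wedge\omega_{GV}$ minus an eta invariant. In \cite[\S9.4]{MP} they leave open the existence of the eta invariant on a closed foliation that does not bound. They also ask whether it has a von Neumann version that does not require \eqref{gap}.

\medskip
\emph{The purpose of this article is to remove the spectral gap, and to find the exact Novikov--Shubin exponent at which the resulting invariants break down.}

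\medskip
We now describe the results. Let $(X_0,\F)$ be any compact, transversally oriented, codimension one foliation transverse to the boundary, with even-dimensional oriented leaves. Let $N(\lambda)$ be the weight of the spectral projection $1_{[-\lambda,\lambda]}(D^\pa)$. For $0<\kappa\le1$ we define a Breuer index $\Ind_\kappa(D)$ and an eta invariant $\eta_\kappa(D^\pa)$. We prove the following (Theorems \ref{thm:eta}, \ref{thm:main} and \ref{thm:sharp}).
\begin{enumerate}
\item With no hypothesis on $D^\pa$, one has $\Ind_\kappa(D)=\int_{X_0}\AS\wedge\omega_{GV}-\eta_\kappa(D^\pa)$.
\item Suppose that
\begin{equation}\label{H}\tag{H}
\int_{[0,1/2]}\frac{\log^2(1/\lambda)}{\lambda}\,dN(\lambda)<\infty ,
\end{equation}
for instance that $N(\lambda)=O(\lambda^a)$ with $a>1$. Then both invariants converge as $\kappa\to0$, and the limit of the index is independent of the auxiliary choices. The limits satisfy
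\[
\Ind_{GV}(D)=\int_{X_0}\AS\wedge\omega_{GV}-\eta_{GV}(D^\pa).
\]
The invariant $\eta_{GV}$ exists under \eqref{H} on every closed foliation with odd-dimensional leaves.
\item Under \eqref{gap}, $\Ind_{GV}(D)=4\pi i\,\langle\Ind(D),[\tau_{GV}]\rangle$. Up to normalizing constants and sign conventions, our formula is then that of \cite{MP}.
\item There is a Dirac operator with $N(\lambda)=O(\lambda)$ for which the limits do not exist.
\end{enumerate}
No transverse regularity of spectral projections is assumed.

The method is to pass to the bundle of transverse 2-jets, whose fibre is a hyperbolic plane and which carries an invariant transverse volume, and to couple $D$ to a Bott element of the fibre. This approach to the Godbillon--Vey class is due to Connes \cite{Co86}; see \cite{MR,AAS} for versions in $KK$-theory. The coupled boundary operator is a variant of the spectral localizer of \cite{LS,SS}. The main new step is a Birman--Schwinger estimate for the change of $\eta_\kappa$ between two consecutive dyadic scales. The exponent 1 appears because the gradient of the angle function on the hyperbolic plane fails to be integrable only logarithmically.

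Three limitations should be stated. Condition \eqref{H} holds if $N(\lambda)=O(\lambda\log^{-3-\epsilon}(1/\lambda))$, and we do not decide the logarithmic range between this and $O(\lambda)$. The example in (4) is not a foliated bundle. Finally, our eta invariant uses a different regularization from that of \cite{MP}, and we make no claim about their integral when \eqref{gap} fails.

The paper is organized as follows. Section \ref{sec:geom} contains the geometry and Section \ref{sec:op} the operators. In Section \ref{sec:eta} we construct $\eta_{GV}$. Section \ref{sec:pair} treats the $C^*$-index class and the cyclic cocycle. The main theorems are in Section \ref{sec:index}. The longer proofs are gathered in Section \ref{sec:proofs}.

\section{Geometry of codimension one foliations}\label{sec:geom}

\subsection{Manifolds with boundary}
Let $(X_0,\F)$ be as in the Introduction, smooth, with a leafwise metric, and let $Y=\pa X_0$. All structures are of product type on a collar with inward coordinate $s$. We denote by $X$ the manifold obtained by attaching $(-\infty,0]\times Y$.

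Let $G$ be the holonomy groupoid, or any other source-connected Lie groupoid integrating $T\F$. It need not be Hausdorff. Operators act on the source fibres $\tL_x$ of $G$, which are coverings of the leaves and have uniformly bounded geometry. Over $Y$ we use the restriction of $G$. The constructions of this section also apply to a closed foliated manifold $Y$ given on its own.

\subsection{The Godbillon--Vey form and the jet bundle}
Choose 1-forms $\omega_0,\omega_1,\omega_2$, where $\omega_0$ defines $\F$ with its transverse orientation, such that
\[
d\omega_0=\omega_1\wedge\omega_0,\qquad d\omega_1=\omega_2\wedge\omega_0 .
\]
Then $\omega_{GV}=\omega_1\wedge d\omega_1$ represents the Godbillon--Vey class.

Let $\HH=\{z=b+iy:y>0\}$ be the hyperbolic plane, with area form $dA$ and polar coordinates $(r,\vartheta)$ centred at $i$. It is a group for the law $z\cdot p=b+yp$. On $\widehat X=X\times\HH$ put $\widehat\omega=\omega_1-dy/y+(b/y)\,\omega_0$ and
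\[
\Lambda=\widehat\omega\wedge d\widehat\omega=\omega_0\wedge\Big(\frac{db}{y}+\omega_2\Big)\wedge\Big(\frac{dy}{y}-\omega_1\Big).
\]
This form is closed, decomposable and nowhere zero. It is therefore an invariant transverse volume for the foliation $\ker\Lambda$, whose leaves cover those of $\F$.

A positive local first integral $\theta$ of $\F$ defines a local section of $\widehat X$ through the equations $\omega_0=y\,d\theta$ and $\widehat\omega=0$. This section takes plaques to plaques, and its value at a point amounts to the first two derivatives of $\theta$. Thus $\widehat X$ is the bundle of transverse 2-jets, and $G$ acts on it. The orbit of $(x,z)$ is parametrized by $x'\mapsto(x',z\cdot\Phi_x(x'))$, where $\Phi_x:\tL_x\to\HH$ solves
\[
db=-y\,\omega_2,\qquad dy=y\,\omega_1,\qquad \Phi_x(x)=i .
\]
The maps $\Phi_x$ are uniformly Lipschitz. We pull back functions and forms on $\HH$ to $\widehat X$ and to its leaves without changing notation.

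For a foliated circle bundle, let $\phi$ be the logarithm of the modular function of \cite{MN,MP} and let $\dot\phi=\pa_\theta\phi$. We may take $\omega_0=e^{-\phi}d\theta$ and $\omega_1=-d_{\widetilde M}\phi$. Then $\omega_{GV}$ is the form used in those papers, up to sign, and
\begin{equation}\label{bundle}
\Phi_x=-e^{\phi(x)}\big(\dot\phi-\dot\phi(x)\big)+i\,e^{\phi(x)-\phi}.
\end{equation}

\subsection{Weights and traces}
Let $dx$ be the product of the leafwise volume and $\omega_0$. The von Neumann algebra of $G$ has the weight $\omega_G(k)=\int\tr k(x,x)\,dx$.

Let $\mathcal N$ be the von Neumann algebra of measurable equivariant families of operators on the $\tL_x$, parametrized by $(x,z)\in\widehat X$. By the invariance of $\Lambda$, integration of the diagonal against $dx\,dA$ is a normal semifinite \emph{trace} $\Tr$ on $\mathcal N$ \cite{Co79}. We write $\dim$, $\|\cdot\|_2$ and $\K$ for the corresponding dimension, Hilbert--Schmidt norm and ideal of compact operators. The words Fredholm and index are used in the sense of Breuer \cite{Br}.

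If $a$ is an equivariant family parametrized by $X$ and $g$ is a function on $\HH$, then
\begin{equation}\label{HS}
\|g\,a\|_2^2=\omega_G(aa^*)\int_\HH|g|^2\,dA .
\end{equation}
We shall also use the following obvious fact:
\begin{equation}\label{count}
\text{if $\|Tv\|\ge\|v\|$ on a closed invariant subspace $\mathcal V$, then }\dim\mathcal V\le\|T\|_2^2 .
\end{equation}

\section{Operators}\label{sec:op}

\subsection{Dirac operators}
Let $E$ be a leafwise Clifford module with grading $\gamma$ and a Clifford connection, and let $D$ be its Dirac operator. On the collar $D^+=\pa_s+D^\pa$. We extend the connections in the transverse direction, so that the Atiyah--Singer form $\AS$ is a closed form on $X_0$.

The letter $A$ will denote $D^\pa$, or any leafwise Dirac operator on a closed foliated manifold $Y$ with odd-dimensional leaves. Its spectral density function is
\[
N(\lambda)=\omega_G\big(1_{[-\lambda,\lambda]}(A)\big).
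\]
Changing $\omega_0$ changes the measure $dN$ by a bounded factor, so \eqref{H} is intrinsic. An atom of $dN$ at $0$ is excluded by \eqref{H}.

\subsection{Localized operators}
Let $\alpha$ be a real 1-form and $\psi$ a complex function on $\widehat X_0$, both smooth and of product type on the collar. We call the pair $(\alpha,\psi)$ \emph{admissible} if $\alpha$ is bounded along the leaves and, outside a compact set $K$,
\[
\psi=mu,\qquad |u|=1,\qquad du=i\alpha u,\qquad m\ge ce^{\epsilon r},\qquad |dm|=o(m^2)\ \text{ as }r\to\infty,
\]
for some $c,\epsilon>0$. Norms of forms are always taken along the leaves.

Let $\CC_\alpha$ be the trivial line bundle with connection $\nabla=d-i\alpha$, and let $D_\alpha$, $A_\alpha$ be the operators twisted by it. On the graded tensor product $E\otimes(\CC_\alpha\oplus\CC)$, with $\CC_\alpha$ even and $\CC$ odd, define
\[
\D=\begin{pmatrix}D_\alpha&-\gamma\psi\\-\gamma\bar\psi&D\end{pmatrix}.
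\]
On the collar, after the usual identifications,
\[
\D^+=\pa_s+B,\qquad B=\begin{pmatrix}A_\alpha&\psi\\\bar\psi&-A\end{pmatrix}.
\]
We have
\begin{equation}\label{square}
B^2=\begin{pmatrix}A_\alpha^2&0\\0&A^2\end{pmatrix}+|\psi|^2+O(|\nabla\psi|),
\end{equation}
where the last term is an off-diagonal Clifford multiplication. The same formula holds for $\D^2$. We write $\D^+_{\rm APS}$ for $\D^+$ on $\widehat X_0$ with the boundary condition $1_{[0,\infty)}(B)\,v|_{s=0}=0$, and we set $\sgn0=1$.

\begin{proposition}\label{prop:aps}
Let $(\alpha,\psi)$ be admissible.
\begin{enumerate}
\item On any closed $Y$, the operator $e^{-tB^2}$ is trace class and the following limit exists:
\[
\xi(B)=\lim_{t\downarrow0}\tfrac12\Tr\big(\sgn(B)\erfc(\sqrt t\,|B|)\big)
=\tfrac12\dim\ker B+\frac1{2\sqrt\pi}\int_0^\infty\Tr(Be^{-tB^2})\frac{dt}{\sqrt t}.
\]
\item The operator $\D^+_{\rm APS}$ is Fredholm and
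\[
\ind\D^+_{\rm APS}=\int_{\widehat X_0}\AS\wedge\big(e^{d\alpha/2\pi}-1\big)\wedge\Lambda-\xi(B).
\]
\end{enumerate}
\end{proposition}
The proof is given in Subsection \ref{pf:aps}.

\subsection{The index at scale $\kappa$}
Fix a smooth function $h:[0,\infty)\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<\kappa\le1$ put
\begin{equation}\label{data}
u=e^{i\vartheta},\qquad m=\kappa(\cosh r)^{\kappa^2},\qquad \psi=m\,h(\sinh r)\,u,\qquad \alpha=h(\kappa\sinh r)\,d\vartheta .
\end{equation}
Since $|d\vartheta|=1/\sinh r$ on $\HH$, this pair is admissible and $|\alpha|+|d\alpha|\le C\kappa$.

\begin{definition}
For the pair \eqref{data} we set $\Ind_\kappa(D)=\ind\D^+_{\rm APS}$ and $\eta_\kappa(A)=\xi(B)$.
\end{definition}

We have $d\alpha=2\pi k\,dA$ on $\HH$, where $k$ has compact support and integral $1$. Along the leaves of $\widehat X$ the form $dA$ restricts to $\omega_1\wedge\omega_2$. Hence $(d\alpha)^2=0$, and the fibre integral of $d\alpha\wedge\Lambda/2\pi$ is $\omega_1\wedge\omega_2\wedge\omega_0=\omega_{GV}$. Proposition \ref{prop:aps} gives
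\begin{equation}\label{scale}
\Ind_\kappa(D)=\int_{X_0}\AS\wedge\omega_{GV}-\eta_\kappa(D^\pa).
\end{equation}

\section{The Godbillon--Vey eta invariant}\label{sec:eta}

Let $Y$ be closed, with Dirac operator $A$. Put
\[
\E(\kappa)=\log\frac1\kappa\int_{[0,\kappa^{1/3}]}\frac{dN(\lambda)}{\lambda+\kappa},\qquad
I(\delta)=\int_{[0,\delta]}\frac{\log^2(1/\lambda)}{\lambda}\,dN(\lambda).
\]
Give $Z=[0,1]_t\times Y$ the foliation $[0,1]\times\F$ and the product metric. Fix forms $\omega_i$ on $Z$ and a smooth path of cut-off functions $h_t$. Here and below, all data are independent of $t$ near the two ends of $Z$.

\begin{proposition}\label{prop:var}
Let $\kappa_t\in[\kappa/2,\kappa]$ be a smooth path of scales. Let $A_t$ be a smooth path of Dirac operators obtained from $A$ by changing the Clifford connection. Assume that $|\dot\kappa_t|+|A_t-A|+|\dot A_t|\le5\kappa$ pointwise. If $\kappa\le\bar\kappa$, then
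\[
\Big|\eta_{\kappa_1}(A_1)-\eta_{\kappa_0}(A_0)+\int_Z\AS\wedge\omega_{GV}\Big|+\dim\ker B_1\le C\,\E(\kappa).
\]
Here $B_1$ is the localized operator at $t=1$. The constants $\bar\kappa>0$ and $C$ depend on the metric, the forms and the cut-offs, but not on $A$.
\end{proposition}
The proof is given in Subsection \ref{pf:var}.

\begin{theorem}\label{thm:eta}
If $A$ satisfies \eqref{H}, then $\eta_{GV}(A)=\lim_{\kappa\to0}\eta_\kappa(A)$ exists, and for $\kappa\le\bar\kappa$
\begin{equation}\label{rate}
|\eta_\kappa(A)-\eta_{GV}(A)|\le C\,I(\kappa^{1/3}),
\end{equation}
with $C$ independent of $A$. Moreover,
\begin{equation}\label{transg}
\eta_{GV}(A_1)-\eta_{GV}(A_0)=-\int_Z\AS\wedge\omega_{GV}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $A_t=A$ satisfies \eqref{H}, and only the forms and the cut-off vary;
\item[(b)] only the Clifford connection varies, and the $A_t$ have a common spectral gap on almost every leaf.
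\end{enumerate}
\end{theorem}

\begin{proof}
If only the scale varies, $\AS\wedge\omega_{GV}$ is pulled back from $Y$ and its integral over $Z$ is zero. Applying Proposition \ref{prop:var} on successive dyadic intervals gives
\[
|\eta_\kappa(A)-\eta_{\kappa'}(A)|\le C\sum_{j\ge0}\E(2^{-j}\kappa)\qquad(0<\kappa'\le\kappa).
\]
A given $\lambda$ contributes only to the terms with $2^{-j}\kappa\ge\lambda^3$. There are $O(\log(1/\lambda))$ of these, and in each the integrand is at most $3\lambda^{-1}\log(1/\lambda)$. The sum is therefore at most $C\,I(\kappa^{1/3})$. This proves the convergence and \eqref{rate}, and shows that $\E(\kappa)\to0$.

Case (a) now follows from Proposition \ref{prop:var} by letting $\kappa\to0$. In case (b), take $\kappa^{1/3}$ smaller than the gap and cut the path into $O(1/\kappa)$ short pieces. Proposition \ref{prop:var} applies to each piece, with $\E(\kappa)=0$.
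\end{proof}

\begin{remark}
Condition \eqref{H} is strictly weaker than \eqref{gap}. Let $Y$ be the product of a Fuchsian foliated circle bundle with a flat 3-torus, and let $G$ be defined by the covering $\HH\times\RR^3$. The spin Dirac operator has $0$ in its spectrum, and $N(\lambda)=O(\lambda^3)$.
\end{remark}

\section{$C^*$-index classes and pairings}\label{sec:pair}

\subsection{The index class}
Let $J_c$ be the algebra of compactly supported smooth kernels on $G$ over $X$, with coefficients in $E$. Let $C^*(X,\F)\subset\mathcal N$ be its reduced completion. By \eqref{HS}, $ga\in\K$ whenever $a\in C^*(X,\F)$ and $g$ is a bounded function on $\HH$ that vanishes at infinity.

The function $|du|=1/\sinh r$ is square integrable at infinity, and $z\cdot q$ is at distance $d(i,q)$ from $z$. Hence $\int|u(z)-u(z\cdot q)|^2dA(z)$ is locally bounded in $q$. It follows that $\|[u,a]\|_2<\infty$ for $a\in J_c$, and that $[u,a]\in\K$ for $a\in C^*(X,\F)$. We obtain a homomorphism
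\[
\ind_u:K_0(C^*(X,\F))\to\RR,\qquad [e]-[e_0]\mapsto\ind(eue+1-e).
\]
Here $e$ is a projection in a matrix algebra over the unitization, and $e_0$ is its scalar part.

Under \eqref{gap}, the operator $D$ on $X$ is invertible modulo $C^*(X,\F)$ and has an index class $\Ind(D)\in K_0(C^*(X,\F))$. The parametrix constructed in \cite[\S10.4]{MP} uses only the functional calculus and applies to any foliation. In particular there is $g\in(0,1]$ such that
\begin{equation}\label{calkin}
\zeta(D)\in C^*(X,\F)\qquad\text{for all }\zeta\in C_c(-g,g).
\end{equation}

\begin{proposition}\label{prop:K}
Under \eqref{gap}, $\Ind_\kappa(D)=-\ind_u(\Ind(D))$ for all small $\kappa$.
\end{proposition}

\subsection{The Godbillon--Vey cocycle}
Call a function $k$ on $\HH^{j+1}$ \emph{homogeneous} if $k(z\cdot p_0,\dots,z\cdot p_j)=y(z)\,k(p_0,\dots,p_j)$. A homogeneous, locally bounded function defines a cochain on $J_c$ by
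\begin{equation}\label{cochain}
\int_Xdx_0\int\tr\big(a_0(x_0,x_1)\cdots a_j(x_j,x_0)\big)\,k(p_0,\dots,p_j)\,dx_1\cdots dx_j,\qquad p_l=\Phi_{x_0}(x_l).
\end{equation}
The inner integrals are over $\tL_{x_0}$. Since $\omega_0=y\,d\theta$ on the section defined by a first integral $\theta$, any of the $x_l$ can serve as the base point. So the cochain is cyclic if $k$ is alternating.

Let $\tau_{GV}$ be the cochain \eqref{cochain} for which $k$ is the signed Euclidean area of the triangle $p_0p_1p_2$ in the coordinates $(b,\log y)$. It is a cyclic 2-cocycle. For a foliated bundle, \eqref{bundle} shows that it is exactly the cocycle of \cite{MP}, namely $\frac12\omega_\Gamma\big(a_0([\dot\phi,a_1][\phi,a_2]-[\phi,a_1][\dot\phi,a_2])\big)$.

\begin{proposition}\label{prop:cocycle}
Let $J_c\subset\mathfrak J\subset C^*(X,\F)$, where $\mathfrak J$ is a holomorphically closed Banach subalgebra. Suppose that $S^{p-1}\tau_{GV}$ extends to a continuous cyclic cocycle on $\mathfrak J$, for some $p\ge1$. Then the resulting pairing with $K_0(C^*(X,\F))$ satisfies
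\[
\ind_u=-4\pi i\,\langle\,\cdot\,,[\tau_{GV}]\rangle .
\]
\end{proposition}
This covers the pairing used in \cite{MP}. The two propositions are proved in Subsections \ref{pf:K} and \ref{pf:cocycle}.

\section{Index theorems}\label{sec:index}

\subsection{The index formula}

\begin{theorem}\label{thm:main}
Let $(X_0,\F)$ and $D$ be as in Sections \ref{sec:geom} and \ref{sec:op}.
\begin{enumerate}
\item Formula \eqref{scale} holds for every $\kappa\in(0,1]$, with no assumption on $D^\pa$.
\item If $D^\pa$ satisfies \eqref{H}, then $\Ind_{GV}(D)=\lim_{\kappa\to0}\Ind_\kappa(D)$ exists and is independent of $\omega_0,\omega_1,\omega_2$ and $h$. It satisfies
\[
\Ind_{GV}(D)=\int_{X_0}\AS\wedge\omega_{GV}-\eta_{GV}(D^\pa).
\]
\item If \eqref{gap} holds, then $\Ind_\kappa(D)=\Ind_{GV}(D)$ for all small $\kappa$. This number depends only on $\Ind(D)$, and for any algebra $\mathfrak J$ as in Proposition \ref{prop:cocycle}
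\[
\Ind_{GV}(D)=4\pi i\,\langle\Ind(D),[\tau_{GV}]\rangle .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) was obtained in Section \ref{sec:op}. The limit and the formula in (2) follow from (1) and Theorem \ref{thm:eta}. Given two choices of forms and cut-off, interpolate between them on $[0,1]\times X_0$. By Stokes' theorem the local term changes by $-\int_Z\AS\wedge\omega_{GV}$. By \eqref{transg} the eta invariant changes by the same amount, so the index does not change. Part (3) follows from Propositions \ref{prop:K} and \ref{prop:cocycle}.
\end{proof}

\subsection{Gluing}
Suppose that a closed foliated manifold is cut along $Y$ into $X_1$ and $X_2$, and that \eqref{H} holds on $Y$. Replacing $A$ by $-A$ replaces $B$ by a conjugate of $-B$. Hence $\eta_\kappa(A)+\eta_\kappa(-A)=\dim\ker B$, which tends to $0$ by Proposition \ref{prop:var}. Therefore
\[
\Ind_{GV}(D|_{X_1})+\Ind_{GV}(D|_{X_2})=\int_{X_1\cup X_2}\AS\wedge\omega_{GV}.
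\]

\subsection{Optimality of the exponent}

\begin{theorem}\label{thm:sharp}
There are a closed foliated 4-manifold $Y$ and a leafwise Dirac operator $A$ on its holonomy groupoid such that $N(\lambda)=O(\lambda)$ and $\eta_\kappa(A)$ has no limit as $\kappa\to0$. On $X_0=[0,1]\times Y$ there is a Dirac operator $D$ whose boundary operator has $N(\lambda)=O(\lambda)$ and for which $\Ind_\kappa(D)$ has no limit.
\end{theorem}

Thus the bound $N(\lambda)=O(\lambda^a)$ guarantees the existence of the limits if and only if $a>1$. The proof is given in Subsection \ref{pf:sharp}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:aps}}\label{pf:aps}
We follow \cite{APS,Ra}. The additional point is that $\widehat X_0$ has infinite volume.

\medskip\noindent\emph{Summability.}
Attaching a finite cylinder changes neither side of the formula, so we may assume that the collar has length 1. Choose functions $\chi_1+\chi_2=1$ of $s$, with values in $[0,1]$, such that $\chi_1=1$ for $s\le1/3$ and $\chi_1=0$ for $s\ge2/3$.

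Let $\D_1$ be the self-adjoint APS operator on $[0,\infty)\times\widehat Y$, defined through the spectral theorem for $B$. It satisfies $\|\D_1v\|^2\ge\|\pa_sv\|^2+\|Bv\|^2$. Let $\D_2$ be the operator on the complete leaves of $\widehat X$. The APS realization $\D_0$ on $\widehat X_0$ has domain $\{v:\chi_jv\in\operatorname{Dom}\D_j,\ j=1,2\}$. Patching the resolvents of $\D_1$ and $\D_2$ at large imaginary values shows that $\D_0$ is self-adjoint.

By \eqref{square}, the Bochner formula and admissibility,
\[
\|\nabla v\|+\|e^{\epsilon r}v\|\le C(\|\D_0v\|+\|v\|).
\]
On the spectral subspace $|\D_0|\le R$, with $R\ge1$, the left side is at most $R'\|v\|$, where $R'=2CR$. Let $\Delta$ be the Neumann Bochner Laplacian of $E$, and put
\[
T=1_{\{e^{\epsilon r}\le4R'\}}\,1_{[0,16R'^2]}(\Delta).
\]
Then $\|Tv-v\|\le\frac12\|v\|$ on this subspace. By \eqref{HS} and bounded geometry, $\|T\|_2^2$ grows at most polynomially in $R$. By \eqref{count}, so does $\Tr1_{[-R,R]}(\D_0)$. The same argument applies to $B$.

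Thus rapidly decreasing functions of $\D_0$ and of $B$ are trace class. In particular $\D^+_{\rm APS}$ is Fredholm, and its index is $\Str e^{-t\D_0^2}$ by the polar decomposition.

\medskip\noindent\emph{Splitting the supertrace.}
Write $e^{-tx^2}=f_t(x)+g_t(x)$ with even summands, where $\widehat f_t$ is supported in $[-\frac14,\frac14]$ and $g_t=O(t^\infty)$ in the Schwartz space. Then $\Tr|g_t(\D_0)|=O(t^\infty)$. Multiplication by a function of $s$ preserves the boundary condition, so waves propagate with speed at most one in the variable $s$. This gives $f_t(\D_0)\chi_j=f_t(\D_j)\chi_j$, and hence
\[
\ind\D^+_{\rm APS}=\Str\big(f_t(\D_1)\chi_1\big)+\Str\big(f_t(\D_2)\chi_2\big)+O(t^\infty).
\]

\medskip\noindent\emph{The interior term.}
Outside $K$, trivialize $\CC_\alpha$ by the parallel section $u$. In terms of Pauli matrices, $\D=D\otimes1-m\gamma\otimes\sigma_1$ there. This anticommutes with the odd unitary $\gamma\otimes\sigma_2$. So the pointwise supertrace of $f_t(\D_2)$ vanishes identically at distance greater than $1/4$ from $K$.

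On the remaining compact set it agrees with the supertrace of the heat kernel up to $O(t^\infty)$, and the local index theorem \cite[Ch.~4]{BGV} applies. The terms of $\D^2$ involving $\psi$ have Clifford degree at most one, so they disappear under Getzler's rescaling. The limiting density is $\AS\wedge(e^{d\alpha/2\pi}-1)$, whose top leafwise component vanishes on the collar. Thus the interior term tends to the integral in the statement.

\medskip\noindent\emph{The boundary term.}
The operator $\D_1$ is a direct integral, over the spectrum of $B$, of operators $\D_{1,\lambda}$ on the half-line with $\D_{1,\lambda}^2\ge\lambda^2$. The operators $\chi_1^{1/2}(1+\D_{1,\lambda}^2)^{-1/2}$ have uniformly bounded Hilbert--Schmidt norms. Replacing $f_t$ by $e^{-tx^2}$ therefore costs $O(t^k(1+|\lambda|)^{-k})$ for every $k$.

By \cite[\S2]{APS}, the pointwise supertrace of $e^{-t\D_{1,\lambda}^2}$ is
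\[
\sgn(\lambda)\,\pa_s\Big(\tfrac12e^{2|\lambda|s}\erfc\big(s/\sqrt t+|\lambda|\sqrt t\,\big)\Big).
\]
Its integral against $\chi_1$ is $-\frac12\sgn(\lambda)\erfc(\sqrt t\,|\lambda|)+O(e^{-t\lambda^2-1/(9t)})$. Both errors are $O(t^\infty)$ after integration against the spectral measure of $B$. This proves (2), including the existence of the limit $\xi(B)$ for the whole boundary.

\medskip\noindent\emph{Closed manifolds.}
Let $Y$ be closed. Multiply $\psi$ by a non-negative function of $r$ that vanishes on the 1-neighbourhood of $K$ and equals 1 for large $r$. Call the resulting operator $B'$. At points of distance at least $1/2$ from $K$, the pointwise trace of $B'f_t(B')$ vanishes, because $B'$ anticommutes with $\sigma_2$ on the ball of radius $1/4$.

Near the remaining points, $B'=A_\alpha\oplus(-A)$ is a sum of Dirac operators associated with Clifford connections. For such operators the pointwise trace of $Ae^{-tA^2}$ is $O(t^{1/2})$, by Bismut and Freed \cite{BF}. Hence $\xi(\pm B')$ exists. Now apply (2) on $[0,1]\times Y$ to a pair interpolating between $B$ and $B'$. It follows that $\xi(B)$ exists. \qed

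\subsection{Proof of Proposition \ref{prop:var}}\label{pf:var}
On $\widehat Z$ use the pair \eqref{data}, with $\kappa_t$ and $h_t$ in place of $\kappa$ and $h$. It is admissible.

\medskip\noindent\emph{The local term.}
We now have $d\alpha=d_\HH\alpha+dt\wedge\pa_t\alpha$, and still $(d\alpha)^2=0$. The first summand contributes $\int_Z\AS\wedge\omega_{GV}$, as before. The form $\pa_t\alpha$ has compact support in $\HH$, and along the leaves it is a combination of $\omega_1$ and $\omega_2$. The fibre integral of $\pa_t\alpha\wedge\Lambda$ is therefore
\[
c_0(t)\,\omega_1\wedge\omega_0+c_1(t)\,\omega_2\wedge\omega_0=c_0(t)\,d\omega_0+c_1(t)\,d\omega_1 .
\]
This is exact on each slice $\{t\}\times Y$, and $\AS$ is closed. So the second summand contributes zero. Proposition \ref{prop:aps} gives
\begin{equation}\label{cyl}
\ind\D^+_{\rm APS}=\int_Z\AS\wedge\omega_{GV}-\eta_{\kappa_0}(A_0)+\eta_{\kappa_1}(A_1)-\dim\ker B_1 .
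\end{equation}
The right side does not change if we stretch $[0,1]$ to an interval $[0,\ell]$ with coordinate $s=\ell t$. It remains to bound the kernel and cokernel of $\D^+_{\rm APS}$ for a suitable $\ell$, and the kernel of $B_1$.

\medskip\noindent\emph{An energy inequality.}
Identify $\widehat Z$ with $[0,1]\times\widehat Y$ by moving along the leaves. This changes $r$ by a bounded amount. For a large constant $M$ put
\[
w=e^{-r}\,1_{\{e^r\le M/\kappa\}}\quad\text{on }\widehat Y,\qquad\text{so that}\qquad\int_\HH w\,dA\le C\log(1/\kappa).
\]
For small $\kappa$ we have $m\ge\kappa/2$ everywhere and $m\le2\kappa$ on the support of $w$. Along $Y$ we have $|dm|\le C\kappa^2m$ and $|\nabla(h(\sinh r)u)|\le Cw$. Hence
\[
|\psi|^2\ge m^2-C\kappa w,\qquad|\nabla^Y\psi|\le C\kappa m^2+C\kappa w .
\]
Moreover $\kappa_t\,\pa m/\pa\kappa_t=m(1+2\log(m/\kappa_t))\le2m^2/\kappa_t$. Together with $|d\alpha|+|\dot A_t|\le C\kappa$, this gives $|[\nabla_t,B]|\le C_1m^2/\kappa$. We choose $\ell=4C_1/\kappa$, so that $|[\nabla_s,B]|\le m^2/4$.

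Let $v$ lie in the kernel or the cokernel, so that $(\pm\nabla_s+B)v=0$. When we expand the square of the norm and integrate by parts, the boundary terms are non-negative by the boundary conditions. Therefore
\[
0\ge\|\nabla_sv\|^2+\|Bv\|^2-\tfrac14\|mv\|^2 .
\]
Insert \eqref{square}. The operators $\nabla_s-\pa_s$ and $A_{t,\alpha}-A$ are $O(\kappa)$, and $\kappa\le2m$. For small $\kappa$ we obtain
\begin{equation}\label{energy}
\|\pa_sv\|^2+\|Av\|^2+\kappa^2\|v\|^2\le C_2\,\kappa\,\|w^{1/2}v\|^2 .
\end{equation}
The same inequality holds for elements of $\ker B_1$, regarded as sections constant in $s$.

\medskip\noindent\emph{Counting.}
Let $H=-\pa_s^2+A^2+\kappa^2$ on $[0,\ell]\times\widehat Y$ with Neumann conditions, and let $P=1_{[0,4C_2\kappa]}(H)$. Since $w\le1$, inequality \eqref{energy} implies
\[
\|H^{1/2}v\|\le\sqrt{C_2\kappa}\,\|w^{1/2}Pv\|+\tfrac12\|H^{1/2}v\| .
\]
Let $\mathcal V$ be any of the three kernels. We apply \eqref{count} to $H^{1/2}\mathcal V$, which has the same dimension as $\mathcal V$, with $T=2\sqrt{C_2\kappa}\,w^{1/2}PH^{-1/2}$. For small $\kappa$ we have $2\sqrt{C_2\kappa}\le\kappa^{1/3}$, so \eqref{HS} gives
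\[
\dim\mathcal V\le C\kappa\log\frac1\kappa\int_{[0,\kappa^{1/3}]}\sum_{k\ge0}\frac{1}{\lambda^2+\kappa^2+(\pi k/\ell)^2}\,dN(\lambda).
\]
The sum is at most $(\lambda^2+\kappa^2)^{-1}+\frac\ell2(\lambda^2+\kappa^2)^{-1/2}\le C/(\kappa(\lambda+\kappa))$. Thus $\dim\mathcal V\le C\E(\kappa)$, and \eqref{cyl} finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:K}}\label{pf:K}
By \eqref{gap} and \eqref{square}, $B$ is invertible for small $\kappa$. Restriction to $\widehat X_0$ then identifies the $L^2$-kernels of $\D^\pm$ on $\widehat X$ with the APS kernels. We work on $\widehat X$ from now on, and $\equiv$ denotes equality modulo $\K$. Fix $\zeta\in C_c(-g,g)$, with $g$ as in \eqref{calkin}, such that $0\le\zeta\le1$ and $\zeta=1$ on $[-g/2,g/2]$.

\medskip\noindent\emph{Step 1: bounding the potential.}
For $1\le R\le\infty$, let $\D_R$ be defined with $m_R=\min(m,R)$ in place of $m$. From \eqref{square},
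\[
\D_R^2\ge\tfrac12D^2+\tfrac12m_R^2-C\kappa .
\]
Now $D^2\ge\frac{g^2}4(1-\zeta(D)^2)$. Since $m_1-1$ has compact support in $\HH$, \eqref{calkin} gives $\zeta(D)^2\equiv m_1\zeta(D)^2m_1\le m_1^2$. So $\D_R^2\ge g^2/8-C\kappa$ modulo $\K$, and $\D_R$ is Fredholm for small $\kappa$.

The family $\D_R$ is norm-resolvent continuous. For finite $R$ this is clear. At $R=\infty$, take a cut-off $\chi_R$ with bounded gradient, equal to 1 where $m\le R/2$ and to 0 where $m\ge R$. The norms $\|m_R(\D_R\pm i)^{-1}\|$ are uniformly bounded. Commuting the resolvents with $\chi_R$ then shows that $(\D_R\pm i)^{-1}-(\D_\infty\pm i)^{-1}=O(1/R)$. Thus the graph projections vary continuously, and the index is constant.

At $R=1$ we deform $\alpha$ linearly to 0, and the same lower bound holds along the way. We arrive at $D+\Psi$, where $\Psi$ is a bounded odd bundle map with entries $-\gamma\psi_1$ and $-\gamma\bar\psi_1$. Here $|\psi_1|\le1$, $|d\psi_1|\le C\kappa$, and $\psi_1=u$ outside a compact subset of $\HH$.

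\medskip\noindent\emph{Step 2: bounding the Dirac operator.}
Consider the operators $F=\chi(D)+\Psi\varrho(D)$. For $\chi=x(1+x^2)^{-1/2}$ and $\varrho=(1+x^2)^{-1/2}$, the index of $F^+$ is that of $(D+\Psi)^+$. Deform this pair linearly to a smooth pair in which $\chi$ is odd, $x\chi(x)>0$ for $x\ne0$, $\varrho\ge0$ is even and supported in $(-g,g)$, and $\chi^2+\varrho^2=1$.

Along the deformation, $\chi'$ and $\varrho'$ have integrable Fourier transforms. So the commutators of $\psi_1$ with $\chi(D)$ and $\varrho(D)$ are $O(\kappa)$. Hence both $F^*F$ and $FF^*$ equal $\chi(D)^2+\varrho(D)\Psi^2\varrho(D)+O(\kappa)$. Since $\zeta(D)(1-\Psi^2)\in\K$, modulo $\K$ this is at least
\[
\big(\chi^2+\varrho^2(1-(1-\zeta)^2)\big)(D)-C\kappa\ \ge\ c-C\kappa ,
\]
with $c>0$ independent of $\kappa$. So $F$ remains Fredholm for small $\kappa$.

\medskip\noindent\emph{Step 3: the final operator.}
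At the end of the deformation, let $T=\chi(D)^+$ and let $S_\pm$ be the two diagonal blocks of $\varrho(D)\in C^*(X,\F)$. Up to the sign of the second row,
\[
F^+\equiv\begin{pmatrix}T&uS_-\\\bar uS_+&-T^*\end{pmatrix}.
\]
Put
\[
U=\begin{pmatrix}T&S_-\\S_+&-T^*\end{pmatrix},\qquad
e_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
e=\begin{pmatrix}T^*T&T^*S_-\\S_-T&S_-^2\end{pmatrix}.
\]
Then $U$ is unitary, $e$ is a projection and $[e]-[e_0]=-\Ind(D)$. Since $u$ commutes with $C^*(X,\F)$ modulo $\K$, multiplying out gives
\[
U^*F^+\equiv(ue+1-e)(\bar ue_0+1-e_0).
\]
The last factor is unitary. Hence $\ind F^+=\ind(eue+1-e)=-\ind_u(\Ind(D))$. \qed

\subsection{Proof of Proposition \ref{prop:cocycle}}\label{pf:cocycle}
The first step is modelled on the area formula of Connes \cite{Co85}; compare \cite{BES}. Put $|||a|||=\|a\|+\|[u,a]\|_2$. This is a submultiplicative norm, and it controls the cochain
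\[
\tau_u(a_0,a_1,a_2)=\Tr\big(a_0([u,a_1][\bar u,a_2]-[\bar u,a_1][u,a_2])\big).
\]
If $e$ is a projection with $|||e|||<\infty$, Calder\'on's formula gives
\begin{equation}\label{calderon}
\ind(eue+1-e)=\Tr(e-e\bar ueue)-\Tr(e-eue\bar ue)=\tau_u(e,e,e).
\end{equation}

\medskip\noindent\emph{Comparing the cochains.}
Substitute $z=o^{-1}$ in the group $\HH$. The measure $dA(z)$ becomes $d\nu(o)=y\,dA=db\,d\log y$, and $u(z\cdot p)$ is the direction in which $p$ is seen from $o$. Let $\Theta_{pq}(o)\in[-\pi,\pi]$ be the oriented angle at $o$ from $p$ to $q$. Then $\tau_u$ is the cochain \eqref{cochain} with
\[
k(p_0,p_1,p_2)=-2i\int\big(\sin\Theta_{p_0p_1}+\sin\Theta_{p_1p_2}+\sin\Theta_{p_2p_0}\big)\,d\nu .
\]
Similarly $\|[u,a]\|_2^2=\iint|a(x_0,x_1)|^2\,\Xi(p_0,p_1)$, where $\Xi(p,q)=\int|e^{i\Theta_{pq}}-1|^2d\nu$.

The sum of the three angles is $2\pi$ times the winding number of the geodesic triangle around $o$. Define
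\[
\beta_1(p,q)=\int(\sin\Theta_{pq}-\Theta_{pq})\,d\nu,\qquad
\beta_2(p,q)=\int_{[p,q]}\Big(b-\frac{b(p)+b(q)}2\Big)\,d\log y ,
\]
where $[p,q]$ is the geodesic segment. Both functions are antisymmetric and homogeneous. The second is the signed $\nu$-area between $[p,q]$ and the straight segment in the coordinates $(b,\log y)$. Hence
\begin{equation}\label{cob}
\tau_u+4\pi i\,\tau_{GV}=b\beta\qquad\text{on }J_c ,
\end{equation}
where $b$ now denotes the Hochschild coboundary, and $\beta$ is the cyclic 1-cochain defined by a linear combination of $\beta_1$ and $\beta_2$.

Clearly $|\beta_1|\le C\Xi$. To estimate $\beta_2$, let $d=d(p,q)$, let $d'=\min(1,d)$, and let $y_*$ be the maximum of $y$ on $[p,q]$. Since $b$ is monotone on $[p,q]$,
\[
|\beta_2|\le d\,|b(p)-b(q)|\le C\,d\,d'y_* .
\]
A subsegment of length $d'$ through the highest point subtends an angle at least $cd'$ from all points of a nearby region of fixed hyperbolic area. On that region $y\ge cy_*$. Hence $\Xi\ge cd'^2y_*$, and so $|\beta_2|\le C(1+d)\,\Xi$. By Cauchy--Schwarz, if $a,a'\in J_c$ have propagation at most $R$, then
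\begin{equation}\label{beta}
|\beta(a,a')|\le C(1+R)\,|||a|||\;|||a'||| .
\end{equation}

\medskip\noindent\emph{Passing to $K$-theory.}
Represent a given class by a self-adjoint matrix $a$ over the unitization of $J_c$. We take the scalar part of $a$ to be a projection, and its spectrum to lie within $1/16$ of $\{0,1\}$. Let $e$ be its spectral projection near 1. Put $x_0=a$ and $x_{j+1}=3x_j^2-2x_j^3$.

On the discs of radius $1/8$ about 0 and 1, the corresponding polynomials converge to 0 and 1 with error at most $2^{-2^j}$. By the Cauchy integral formula, $x_j\to e$ in the norm of $\mathfrak J$, and $|||x_j-e|||=O(2^{-2^j})$. The propagation of $x_j$ is $O(3^j)$.

Apply $S^{p-1}$ to \eqref{cob}. By \cite{Co85}, $Sb$ is a constant multiple of $bS$ on cyclic cochains of a given degree. So
\[
S^{p-1}\tau_u+4\pi i\,S^{p-1}\tau_{GV}=b\beta',
\]
where $\beta'$ is a cyclic cochain of odd degree. It is a fixed linear combination of values of $\beta$ on products of its arguments. Extend these cochains to matrices over the unitization in the usual way. By cyclicity, $b\beta'(x_j,\dots,x_j)$ is a constant multiple of $\beta'(x_j^2-x_j,x_j,\dots,x_j)$. By \eqref{beta} this is $O(3^j2^{-2^j})$. Letting $j\to\infty$ gives
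\[
S^{p-1}\tau_u(e,\dots,e)=-4\pi i\,S^{p-1}\tau_{GV}(e,\dots,e).
\]
The pairing with $K$-theory is invariant under $S$, so \eqref{calderon} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{pf:sharp}
The leaves in our example have cylindrical ends that spiral onto a compact leaf. The operator has a small mass term whose sign oscillates very slowly along these ends. The invariant $\eta_\kappa$ detects the sign of the mass accumulated up to distance $1/\kappa$.

\subsubsection{The foliation}
Let $\Sigma=\Gamma\backslash\HH$ be a closed hyperbolic surface of genus two. The foliated bundle $\HH\times_\Gamma S^1$ has Godbillon--Vey number $\gv\neq0$, by Roussarie's computation \cite{GV}. Trivialize it over a disc, and take $\omega_0=d\theta$ and $\omega_1=0$ there. Inside this disc remove small discs around two points $P_1,P_2$. Join the two boundary tori, respecting orientations, by a neck $[-1,1]_t\times S^1_\varphi\times S^1_\theta$.

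Let $t(s)$ be a decreasing diffeomorphism $[0,\infty)\to(0,1]$, equal to $1-s$ near 0 and to $(\log s)^{-6}$ for large $s$. Define $q$ on $[-1,1]$ by $q(\pm t(s))=|t'(s)|$ and $q(0)=0$. It is smooth, being equal to $6|t|^{7/6}\exp(-|t|^{-1/6})$ near 0. On the neck set
\[
\omega_0=q\,d\theta-(1-q)\,dt ,
\]
and declare the leafwise fields $\pa_\varphi$ and $q\,\pa_t+(1-q)\,\pa_\theta$ to be orthonormal. Then $dx=dt\,d\varphi\,d\theta$ on the neck.

We obtain a closed foliated 3-manifold $Y_1$. On the neck we choose $\omega_1$ to be pulled back from the $(t,\theta)$-annulus. Thus $\omega_{GV}=0$ on the neck and $\int_{Y_1}\omega_{GV}=\gv$.

The torus $t=0$ is a leaf of measure zero. The holonomy cover of every other leaf is one and the same surface $\widetilde S$, namely $\HH$ punctured at the preimages of $P_1$ and $P_2$. We choose the metric in the hyperbolic conformal class, so that each puncture is a cylindrical end $[0,\infty)_s\times S^1$ on which $|t|=t(s)$. We also take the metric to be cylindrical for $s\ge-1$. The complement of the ends will be called the core.

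\subsubsection{The operator}
Let $\mathcal L=\mathcal O(P_1+P_2)$ on $\Sigma$, with a Hermitian metric for which holomorphic frames near the $P_i$ have norm one. Extend it trivially over the neck. Let $D_0=\sqrt2(\bar\pa+\bar\pa^*)$ be the leafwise Dolbeault--Dirac operator of $Y_1$ with coefficients in $\mathcal L$, with grading $\gamma$. For a real function $U$ on $Y_1$ put $A_U=D_0+\gamma U$.

Let $Y=Y_1\times\RR/2\pi\mathbb Z$, with the circle factor added to the leaves. Let $A(U)$ be the product Dirac operator, twisted by the connection whose form is $iU$ times the angular form of this circle. Then
\[
A(U)=\bigoplus_{k\in\mathbb Z}A_{U+k}.
\]
If $|U|\le1/4$, the summands with $k\ne0$ have no spectrum in $(-\frac34,\frac34)$. So for $\lambda\le1/2$ the density function $N_U(\lambda)$ of $A(U)$ is that of $A_U$. For a path from $U_0$ to $U_1$, only the first Chern form of the added line bundle contributes to the local term, and
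\begin{equation}\label{loc}
\int_Z\AS\wedge\omega_{GV}=\pm\int_{Y_1}(U_1-U_0)\,\omega_{GV}.
\end{equation}

Put $W(s)=2\log\log s\cdot\sin(\log\log\log s)$ for large $s$. Cut it off on $[s_0,2s_0]$, where $s_0$ is a large zero of this function, so that $W=0$ for $s\le s_0$. Let $V=W'(s)$ on the ends and $V=0$ elsewhere. We have $\pa_s^kV=O(s^{-k-1})$ and $\pa_t=\pm\frac16s(\log s)^7\pa_s$ for large $s$. So $V$ is a smooth function on $Y_1$, flat along $t=0$. Moreover $|V|\le C/(s\log s)$. Taking $s_0$ large, we may assume that $\sup|V|$ is as small as we wish and that
\begin{equation}\label{slow}
|W(s)-W(s')|\le\tfrac14\,|\log(s/s')|\quad(s,s'>0),\qquad\int_0^\infty e^{2|W(s)|}\,|t'(s)|\,ds<\infty .
\end{equation}
Our example is $A=A(V)$.

\subsubsection{Three estimates}
Let $v=(v_0,v_1)$ be an $H^1$ section on $\widetilde S$, split according to the grading. On each end
\[
D_0v=\big((-\pa_s+i\pa_\varphi)v_1,\ (\pa_s+i\pa_\varphi)v_0\big),
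\]
where $\varphi$ is oriented so that $s+i\varphi$ is holomorphic. Let $a(s)$ be the zeroth Fourier coefficient of $v$ on the ends. Let $v^\perp$ be obtained from $v$ by subtracting $a$ on the ends, with no change on the core. Put $a_\pm=(a_0\pm a_1)/\sqrt2$. These take values in the $\ell^2$-space over the set of ends, whose norm we write $|\cdot|$. If $U$ depends only on $s$ on the ends, then
\begin{equation}\label{ode}
a_\pm'\mp Ua_\pm=F_\pm,\qquad\text{with}\quad\|F_\pm\|_{L^2}\le C\|A_Uv\| .
\end{equation}

\begin{lemma}\label{lem:core}
There are $\epsilon_0,C>0$ such that for every such $U$ with $|U|\le\epsilon_0$, and for either sign,
\[
\|v^\perp\|+|a(0)|\le C\big(\|A_Uv\|+|a_\pm(0)|\big).
\]
\end{lemma}

\begin{proof}
We first show that $\|v\|\le C\|D_0v\|$ if $a\equiv0$. On each end let $z=e^{-(s+i\varphi)}$, which is a holomorphic coordinate at the puncture. Write $v_0=f_1+f_2$, where $f_1=\sum_{j\ge1}c_jz^j$ has the same negative Fourier coefficients as $v_0$ at $s=0$. Integrating by parts in each Fourier mode gives $\|f_2\|\le\|D_0v_0\|$ on the end.

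Replace $f_2$ by $\chi f_2$, where $\chi=1$ near $s=0$ and $\chi=0$ for $s\ge1$. This changes $v_0$ into a section $f$ with $\|f-v_0\|+\|D_0f\|\le C\|D_0v_0\|$. The section $f$ is holomorphic for $s\ge1$ and vanishes at the punctures. We regard it as a section on $\HH$ of the lift of $\mathcal L(-P_1-P_2)$.

Since $|f/z|^2$ times the Euclidean area form is $|f|^2ds\,d\varphi$, the $L^2$-norms of $f$ on $\widetilde S$ and on $\HH$ are equivalent. So are those of $\bar\pa f$, which vanishes for $s\ge1$. The bundle $\mathcal L(-P_1-P_2)$ has degree zero and therefore admits a flat metric. As the Laplacian of $\HH$ is bounded below by $1/4$, we get $\|f\|\le C\|\bar\pa f\|$. This proves the claim for $v_0$. The Hodge star reduces $v_1$ to the same situation, with $\mathcal L$ replaced by $K_\Sigma\mathcal L^{-1}(P_1+P_2)$, which also has degree two.

For general $v$, extend $a$ into the core as $a(0)$ times a fixed cut-off on $[-1,0]$, and subtract it from $v$. Applying the claim and absorbing the term $\gamma U$ gives
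\[
\|v^\perp\|\le C(\|A_Uv\|+|a(0)|).
\]
Next apply Green's formula to $v^\perp$ on the core and on the ends, and add. The boundary terms from the non-zero modes cancel, and what remains is $\langle a_0(0),a_1(0)\rangle$. Hence, for $\epsilon_0$ small,
\[
\big||a_+(0)|^2-|a_-(0)|^2\big|\le C\big(\|A_Uv\|+\epsilon_0\|v^\perp\|\big)\|v^\perp\|\le C\|A_Uv\|^2+\tfrac12|a(0)|^2 .
\]
The two inequalities imply the lemma.
\end{proof}

From now on we assume that $|V|\le\epsilon_0/2\le1/8$.

\begin{lemma}\label{lem:dos}
For small $\lambda>0$ and any constant $\delta$ with $|\delta|\le\lambda$,
\[
N_{V+\delta}(\lambda)\le C\lambda\big(e^{-2|W(1/\lambda)|}+\log^{-6}(1/\lambda)\big).
\]
In particular $N_V(\lambda)=O(\lambda)$.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector in the spectral subspace $|A_{V+\delta}|\le\lambda$, so that $\|A_Vv\|\le2\lambda$. Put $R=1/\lambda$. We assume $W(R)\ge0$; otherwise we exchange $a_+$ and $a_-$. We use \eqref{ode} with $U=V$, in the form $(e^{\mp W}a_\pm)'=e^{\mp W}F_\pm$.

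For $s\ge R$, the oscillation of $W$ on $[s,s+R]$ is bounded. Averaging over this interval gives $|a(s)|^2\le C\lambda$.

By \eqref{slow}, $\int_0^se^{\pm2W}\le2s\,e^{\pm2W(s)}$. Integrating backwards from $R$ gives
\[
|a_+(s)|\le C\lambda^{1/2}e^{W(s)-W(R)}\qquad(s\le R).
\]
Since $\lambda^{1/2}\le Ce^{-W(R)}$, Lemma \ref{lem:core} yields $\|v^\perp\|+|a_-(0)|\le C\lambda^{1/2}e^{-W(R)}$. Integrating forwards from 0 then gives
\[
|a_-(s)|\le C\lambda^{1/2}e^{-W(s)-W(R)}+Cs^{1/2}\lambda\qquad(s\le R).
\]

By elliptic regularity, $|v(x)|\le C(\|v\|_{L^2(B(x,1))}+\lambda)$. Setting $s=0$ on the core, we conclude that
\[
|v(x)|^2\le C\lambda\Big(e^{2|W(s)|-2|W(R)|}+\min(1,s\lambda)\Big)
\]
at every point $x$. The trace of the kernel of the spectral projection at $(x,x)$ is at most twice the supremum of $|v(x)|^2$ over all such $v$. We integrate this bound over $Y_1$. The first summand is controlled by \eqref{slow}. The integral of the second is at most $C(\lambda^{1/2}+t(R^{1/2}))\le C\log^{-6}R$.
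\end{proof}

\begin{lemma}\label{lem:gap}
Let $\delta\neq0$ be small, with $\delta\,W(1/|\delta|)\ge0$. Then $|A_{\mu V+\delta}|\ge c|\delta|$ on $\widetilde S$ for all $\mu\in[0,1]$, with $c>0$ independent of $\delta$ and $\mu$.
\end{lemma}

\begin{proof}
We treat $\delta>0$; for $\delta<0$, exchange $a_+$ and $a_-$. Let $U=\mu V+\delta$ and $Q(s)=\delta s+\mu W(s)$. From \eqref{ode},
\[
a_+(s)=-\int_s^\infty e^{Q(s)-Q(s')}F_+(s')\,ds',\qquad
a_-(s)=e^{-Q(s)}a_-(0)+\int_0^se^{Q(s')-Q(s)}F_-(s')\,ds'.
\]
By \eqref{slow}, $e^{Q(s)-Q(s')}\le e^{-\delta(s'-s)}(s'/s)^{1/4}$ for $s\le s'$. The operator on $L^2(0,\infty)$ with this last kernel has norm $C/\delta$. Indeed, by scaling we may take $\delta=1$; the part $s\ge1$ is then dominated by a convolution with an integrable function, and the part $s\le1$ is Hilbert--Schmidt. The two integral operators above therefore have norm at most $C/\delta$.

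Since $W(1/\delta)\ge0$, \eqref{slow} also gives $\|e^{-Q}\|_{L^2}\le C\delta^{-1/2}$. Thus $|a_+(0)|\le C\delta^{-1/2}\|A_Uv\|$. By Lemma \ref{lem:core}, the same bound holds for $\|v^\perp\|$ and $|a_-(0)|$. Altogether $\|v\|\le C\delta^{-1}\|A_Uv\|$.
\end{proof}

\subsubsection{End of the proof}
Define $\kappa_n$ by $\log\log\log(1/\kappa_n)=\frac\pi2+n\pi$. Put $\ell_n=\log(1/\kappa_n)$ and $\delta_n=(-1)^n\kappa_n$. Since $|W'|\le C/(s\log s)$,
\[
W(1/\lambda)=(-1)^n\,2\log\ell_n+O(1)\qquad\text{for }\kappa_n\le\lambda\le\kappa_n^{1/3}.
\]
For $U=V$ and for $U=V+\delta_n$, Lemma \ref{lem:dos} gives $N_U(\lambda)\le C(\lambda+\kappa_n)\,\ell_n^{-4}$ on $[0,\kappa_n^{1/3}]$. Integrating by parts,
\begin{equation}\label{small}
\int_{[0,\kappa_n^{1/3}]}\frac{dN_U(\lambda)}{\lambda+\kappa_n}\le C\,\ell_n^{-3}.
\end{equation}
We now make three comparisons.
\begin{itemize}
\item For $A(V)$, \eqref{small} gives $\E(\kappa_n)=O(\ell_n^{-2})$. By Proposition \ref{prop:var} and \eqref{loc},
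\[
\eta_{\kappa_n}(A(V))=\eta_{\kappa_n}(A(V+\delta_n))+o(1).
\]
\item By Lemma \ref{lem:gap}, $N_{V+\delta_n}$ vanishes below $c\kappa_n$. So \eqref{small} gives $I(\kappa_n^{1/3})=O(\ell_n^{-1})$ for $A(V+\delta_n)$. By \eqref{rate},
\[
\eta_{\kappa_n}(A(V+\delta_n))=\eta_{GV}(A(V+\delta_n))+o(1).
\]
\item By Lemma \ref{lem:gap}, the path $A(\mu V+\delta_n)$ has a spectral gap. Also $V\omega_{GV}=0$. By \eqref{transg} and \eqref{loc},
\[
\eta_{GV}(A(V+\delta_n))=\eta_{GV}(A(\delta_n)).
\]
\end{itemize}
Hence $\eta_{\kappa_n}(A(V))=\eta_{GV}(A(\delta_n))+o(1)$.

For constant $U$ we have $A_U^2=D_0^2+U^2$. So $A(U)$ has a spectral gap for $0<U<1$. Moreover $A(U)$ and $A(U+1)$ are gauge equivalent. For even $n$, \eqref{transg} and \eqref{loc} now give
\[
\eta_{GV}(A(\delta_{n+1}))-\eta_{GV}(A(\delta_n))=\eta_{GV}(A(1-\kappa_{n+1}))-\eta_{GV}(A(\kappa_n))=\pm(1-\kappa_n-\kappa_{n+1})\,\gv .
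\]
Since $\gv\ne0$, the sequence $\eta_{\kappa_n}(A(V))$ does not converge.

Finally, on $X_0=[0,1]\times Y$ let $D$ be given by a path from $U=V$ to $U=1/2$. Its boundary operator is $A(V)\oplus(-A(1/2))$. The second summand has a spectral gap, so its eta invariant converges, and the boundary operator has $N(\lambda)=O(\lambda)$. By \eqref{scale}, $\Ind_\kappa(D)$ has no limit. \qed

\end{document}
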